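\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}\,}
\newcommand{\Var}{\mathbf{Var}\,}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tolaw}{\stackrel{\mathcal{L}}{\to}}
\newcommand{\sums}{\sideset{}{^*}\sum}

\begin{document}

\title[Limit laws for additive functionals on Catalan trees]
{An elementary proof of the limit laws for additive functionals on Catalan trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fill and Kapur found the limiting distributions of the additive functionals
with tolls $n^\alpha$ ($\alpha>0$) and $\log n$ on uniformly random binary
trees. We give a short proof of both theorems that uses neither singularity
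analysis nor Brownian excursion. One Riemann-sum estimate and one induction
yield the limiting moments for every $\alpha>0$, including $\alpha=1/2$.
The normal law for the toll $\log n$ then follows from the martingale central
limit theorem, because the accumulated conditional variance is asymptotically
a multiple of the functional with toll $n^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

A recursive algorithm that pays $b_n$ to split a problem of size $n$ has as
its total cost the sum of $b_{|T_v|}$ over all subtrees $T_v$ of its recursion
tree. Fill and Kapur~\cite{FK} studied this sum for a uniformly random binary
tree, or Catalan tree. Their main results are a limit law for $b_n=n^\alpha$
with any $\alpha>0$ \cite[Theorem~3.10]{FK} and a central limit theorem for
the shape functional, $b_n=\log n$ \cite[Theorem~4.2]{FK}. We prove both in
full, as Theorems~\ref{thm:power} and~\ref{thm:shape}.

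The proofs in~\cite{FK} rest on singular expansions of polylogarithms and of
Hadamard products~\cite{FFK}. They proceed by separate inductions for several
ranges of $\alpha$, and by a further induction, with cancelling leading terms,
for the logarithm. Later work has mainly widened the class of trees. Delmas,
Dhersin, and Sciauveau~\cite{DDS} obtained convergence for $\alpha>1/2$ from an
embedding in Brownian excursion. Fill and Janson~\cite{FJ} covered all
$\alpha>0$ for conditioned Galton--Watson trees by means of random analytic
functions of~$\alpha$. Both papers rely on singularity analysis, their own or
that of~\cite{FK}, for the moments of the limit. Singularity analysis is also
the method of Caracciolo, Erba, and Sportiello~\cite{CES} for Dyck paths, and
of Fill, Janson, and Wagner~\cite{FJW} for the shape functional of general
conditioned Galton--Watson trees. Pittel~\cite{Pittel} had earlier treated the
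shape functional of labelled trees by estimating cumulants.

Our argument for $n^\alpha$ follows the familiar scheme of a transfer lemma
and an induction on moments, as used for binary search trees by Hwang and
Neininger~\cite{HN}. Its closest precursor is in \cite[Sections
3.4.2--3.4.3]{FK}. There, following~\cite{Fill}, the authors describe how to
obtain centered moments from Riemann sums, starting from a mean computed by
singularity analysis, and they omit the proofs. We borrow their centering.
Here a single first-order estimate, Lemma~\ref{lem:transfer}, supplies the
mean as well as the higher moments. Once the toll is moved to the left side of
the recurrence, all the cross terms obey one bound. That bound gives the
centered and the uncentered moments in the same induction, and it also shows
that the moments determine the limit.

For the logarithm we use no induction. We reveal the splits of the tree from
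the root down, a device that Janson~\cite{Janson} applied to binary search
trees. The conditional variances of the resulting martingale add up to an
additive functional with toll of order $\sqrt n$, which is concentrated by the
case $\alpha=1/2$. We have not found this reduction in the literature. It
accounts for both the normal limit and the factor $\log n$ in the variance.

Section~\ref{sec:prelim} sets up the basic recurrence and proves the transfer
lemma. Section~\ref{sec:power} treats the tolls $n^\alpha$, and
Section~\ref{sec:shape} the shape functional. Section~\ref{sec:other} records
which other tolls the proofs cover.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{The splitting recurrence}

Let $T$ be uniform among the $\beta_n=\frac1{n+1}\binom{2n}{n}$ binary trees
with $n$ nodes, and let $T_v$ be the subtree rooted at the node $v$. Given a
toll sequence $(b_n)_{n\ge1}$, put $b_0:=0$ and
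\[
X_n:=\sum_{v\in T}b_{|T_v|}.
\]
We say that a tree with $n$ nodes has \emph{weight} $N=n+1$, and we write
$S_N:=X_{N-1}$ and $a_N:=\E S_N$. Thus $S_1=0$. For $N\ge2$ the two subtrees of
the root have weights $J$ and $N-J$, say, and given $J$ they are independent
and uniform.

Let $u_N:=4^{-N}\binom{2N}{N}$ and $c_N:=2\cdot4^{-N}\beta_{N-1}=u_N/(2N-1)$,
so that
\[
\sum_{N\ge0}u_Nz^N=(1-z)^{-1/2},\qquad \sum_{N\ge1}c_Nz^N=1-(1-z)^{1/2}.
\]
The ratio $u_{N+1}/u_N=(2N+1)/(2N+2)$ shows that $u_N$ decreases and that
$u_N\sqrt N$ increases. Counting trees and applying Stirling's formula, we get
\begin{equation}\label{eq:split}
\Prob(J=j)=\frac{c_jc_{N-j}}{2c_N}\quad(1\le j<N),\qquad
c_N=\frac{1+O(1/N)}{2\sqrt\pi\,N^{3/2}}.
\end{equation}

For a real sequence $t=(t_N)_{N\ge1}$, let $f=\M t$ denote the solution of
\[
f_1=t_1,\qquad f_N=t_N+\E[f_J+f_{N-J}]\quad(N\ge2).
\]
The map $\M$ is linear, and $a=\M t$ when $t_N=b_{N-1}$. In terms of the formal
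series $F_t(z):=\sum_{N\ge1}c_Nt_Nz^N$, the recurrence reads
$F_f=F_t+(1-\sqrt{1-z})F_f$. Hence we have the well-known solution
\begin{equation}\label{eq:solution}
F_f(z)=\frac{F_t(z)}{\sqrt{1-z}},\qquad\text{that is,}\qquad
f_N=(2N-1)\sum_{j=1}^N\frac{u_{N-j}}{u_N}\,c_jt_j .
\end{equation}

Throughout, $K$ denotes a finite constant that does not depend on $N$ or $j$
and may change from one occurrence to the next.

\subsection{Riemann sums and a transfer lemma}

We say that an array $h_N(j)$, $1\le j<N$, \emph{tends to $h$ with exponent
$\gamma$} if $h_N(j)\to h(x)$ whenever $N\to\infty$ and $j/N\to x\in(0,1)$, and
\[
|h_N(j)|\le K\bigl[\tfrac jN\bigl(1-\tfrac jN\bigr)\bigr]^\gamma
\qquad(1\le j<N).
\]
Define a measure on $(0,1)$ by
\[
\nu(dx):=\frac{dx}{4\sqrt\pi\,[x(1-x)]^{3/2}}.
\]

\begin{lemma}\label{lem:riemann}
Suppose that $h_N$ tends to $h$ with exponent $\gamma$.
\begin{enumerate}
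\item[(a)] If $\gamma>-1$, then $N^{-1}\sum_{j<N}h_N(j)\to\int_0^1h(x)\,dx$.
\item[(b)] If $\gamma>1/2$, then $\sqrt N\,\E h_N(J)\to\int h\,d\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we may assume $\gamma\le0$. The step function equal to $h_N(j)$ for
$j-\frac12<Nx\le j+\frac12$, and to $0$ elsewhere, converges pointwise to $h$
and is bounded by $K[x(1-x)]^\gamma$. So dominated convergence applies.
By~\eqref{eq:split}, the array $N^{3/2}\Prob(J=j)$ tends to the density of $\nu$
with exponent $-3/2$. Thus (b) follows from (a).
\end{proof}

Put $\kappa(p):=\Gamma(p-\frac12)/\Gamma(p)$.

\begin{lemma}\label{lem:transfer}
Let $t_N=(A+o(1))N^p$ with $p>-1/2$ and $A$ real, and let $f=\M t$.
\begin{enumerate}
\item[(a)] If $p\ne1/2$, then
\[
f_N=DN+(A\kappa(p)+o(1))N^{p+1/2},
\]
where $D=2\sum_{j\ge1}c_jt_j$ for $p<1/2$, and $D=0$ for $p>1/2$.
\item[(b)] If $p=1/2$, then $f_N=(A\pi^{-1/2}+o(1))N\log N$. If moreover
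$t_N=A\sqrt N+O(1)$, then $f_N=A\pi^{-1/2}N\log N+DN+o(N)$ for some
constant~$D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:solution},
\begin{equation}\label{eq:three}
f_N=(2N-1)\sum_{j\le N}c_jt_j
+(2N-1)\sum_{j<N}\Bigl(\frac{u_{N-j}}{u_N}-1\Bigr)c_jt_j+(1-u_N)t_N .
\end{equation}
The last term is $O(N^p)$. With $x=j/N<1$, the monotonicity of $u_N$ and of
$u_N\sqrt N$ gives
\[
0\le \frac{u_{N-j}}{u_N}-1\le(1-x)^{-1/2}-1\le x(1-x)^{-1/2}.
\]
So Lemma~\ref{lem:riemann}(a), with $\gamma=\min(p,0)-\frac12$, applies to the
summands of the middle term multiplied by $N^{3/2-p}$. It shows that this term
is $(AQ(p)+o(1))N^{p+1/2}$, where
\[
Q(p):=\frac1{\sqrt\pi}\int_0^1x^{p-3/2}\bigl[(1-x)^{-1/2}-1\bigr]\,dx .
\]
The beta integral gives $Q(p)=\kappa(p)-\pi^{-1/2}/(p-\frac12)$ for $p>1/2$. Both
sides are analytic in $p$, so the same holds for all $p>-1/2$ with $p\ne1/2$.

In the first term of~\eqref{eq:three} we have
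$2c_jt_j=(A\pi^{-1/2}+o(1))j^{p-3/2}$. For $p\ne1/2$ this term is therefore
\[
DN+\Bigl(\frac{A\pi^{-1/2}}{p-\frac12}+o(1)\Bigr)N^{p+1/2},
\]
as one sees by summing directly if $p>1/2$ and by summing the tail if $p<1/2$.
This proves (a). For $p=1/2$ the first term is $(A\pi^{-1/2}+o(1))N\log N$.
Under the extra hypothesis $2c_jt_j=A\pi^{-1/2}/j+O(j^{-3/2})$, so that
$2\sum_{j\le N}c_jt_j-A\pi^{-1/2}\log N$ converges. This proves (b).
\end{proof}

\subsection{Two classical limit theorems}

We use the following textbook results.

\smallskip\noindent
\emph{Method of moments} \cite[Theorems 30.1 and 30.2]{Bill}. Suppose that
$\E Y_N^k\to m_k$ for every $k$, and that $\sum m_kz^k/k!$ has a positive radius
of convergence. Then exactly one law has the moments $m_k$, and $Y_N$ converges
to it in distribution. (Any subsequential limit law has these moments.)

\smallskip\noindent
\emph{Martingale central limit theorem} \cite[Theorem 35.12]{Bill}. For each
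$n$, let $\xi_{n,1},\dots,\xi_{n,n}$ be martingale differences, bounded in
absolute value by a constant $\epsilon_n\to0$. If the sum of their conditional
variances tends in probability to a constant $\sigma^2>0$, then
$\sum_i\xi_{n,i}\tolaw\mathcal N(0,\sigma^2)$.

\section{The toll sequence $(n^\alpha)$}\label{sec:power}

In this section $b_n=n^\alpha$ with $\alpha>0$, and $s:=\alpha+\frac12$.

\subsection{The mean}

Lemma~\ref{lem:transfer} gives a constant $D$ such that
\begin{equation}\label{eq:mean}
a_N=DN+\phi(N)+o(N^s),\qquad
\phi(x):=\begin{cases}\kappa(\alpha)x^s,&\alpha\ne1/2,\\
\pi^{-1/2}x\log x,&\alpha=1/2.\end{cases}
\end{equation}
We treat two centerings together. Let
\[
Z_N:=S_N-DN-\theta\phi(N),\qquad g(x):=\theta\,[\phi(x)+\phi(1-x)-\phi(1)],
\]
where either $\theta=1$, or $\theta=0$ and $\alpha\ne1/2$. By~\eqref{eq:mean},
$\E Z_N/N^s\to m_1$, where $m_1=0$ if $\theta=1$ and $m_1=\kappa(\alpha)$ if
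$\theta=0$. Splitting the tree at its root gives the exact relation
\begin{equation}\label{eq:rec}
Z_N-b_{N-1}\stackrel{\mathcal L}{=}Z_J+Z'_{N-J}+N^sg(J/N)\qquad(N\ge2),
\end{equation}
in which $(Z'_j)$ is a copy of $(Z_j)$, and $J$, $(Z_j)$, $(Z'_j)$ are
independent.

\subsection{Higher moments}

For $k\ge1$, let $\sum^*$ denote summation over the triples of nonnegative
integers with $k_1+k_2+k_3=k$ and $k_1,k_2<k$. Fix $\gamma$ with
$\frac12<\gamma<\min(s,1)$. There is a constant $G\ge1$ with
$|g(x)|\le G[x(1-x)]^\gamma$. Every triple in $\sum^*$ has $k_1+k_3\ge1$ and
$k_2+k_3\ge1$, so
\begin{equation}\label{eq:bound}
x^{k_1s}(1-x)^{k_2s}|g(x)|^{k_3}\le G^{k_3}[x(1-x)]^\gamma\qquad(0<x<1).
\end{equation}
Here $g^0:=1$. The right side of~\eqref{eq:bound} is $\nu$-integrable.

\begin{proposition}\label{prop:moments}
For every $k\ge0$ we have $\E Z_N^k/N^{ks}\to m_k$. Here $m_0=1$, $m_1$ is as
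above, and for $k\ge2$
\begin{multline}\label{eq:mk}
m_k=\frac{\Gamma(ks-1)}{\Gamma(ks-\frac12)}\biggl[km_{k-1}\\
+\sums\binom{k}{k_1,k_2,k_3}m_{k_1}m_{k_2}
\int x^{k_1s}(1-x)^{k_2s}g(x)^{k_3}\,\nu(dx)\biggr].
\end{multline}
\end{proposition}

\begin{proof}
Write $\mu_k(N):=\E Z_N^k$. Let $k\ge2$, and assume the claim for smaller $k$.
In particular $|\mu_i(j)|\le Kj^{is}$ for $i<k$ and all $j\ge1$. We take $k$th
moments in~\eqref{eq:rec}.

Since $b_{N-1}^i\mu_{k-i}(N)=O(N^{ks-i/2})$ for $1\le i\le k$, the left side gives
\[
\mu_k(N)-(km_{k-1}+o(1))N^{ks-1/2}.
\]
The right side gives
\[
\E[\mu_k(J)+\mu_k(N-J)]+N^{ks}\sums\binom{k}{k_1,k_2,k_3}
\E\biggl[\frac{\mu_{k_1}(J)}{N^{k_1s}}\,\frac{\mu_{k_2}(N-J)}{N^{k_2s}}\,
g(J/N)^{k_3}\biggr].
\]
By the induction hypothesis and~\eqref{eq:bound}, the array inside the last
expectation tends to $m_{k_1}m_{k_2}x^{k_1s}(1-x)^{k_2s}g(x)^{k_3}$ with
exponent $\gamma$. Lemma~\ref{lem:riemann}(b) now shows that $\mu_k=\M t$ with
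$t_N=(A+o(1))N^{ks-1/2}$, where $A$ is the bracket in~\eqref{eq:mk}. Since
$ks-\frac12>\frac12$, Lemma~\ref{lem:transfer}(a) completes the induction.
\end{proof}

\begin{lemma}\label{lem:radius}
The series $\sum m_kz^k/k!$ has a positive radius of convergence.
\end{lemma}

\begin{proof}
Let $d_k:=|m_k|/k!$. The gamma quotient in~\eqref{eq:mk} is bounded for $k\ge2$.
Hence, by~\eqref{eq:bound}, there is a constant $R>0$ such that
\[
d_k\le R\sums d_{k_1}d_{k_2}\frac{G^{k_3}}{k_3!}\qquad(k\ge1).
\]
(The term $km_{k-1}$ is absorbed by the triple $(k-1,0,1)$, and the case $k=1$
only requires $R\ge d_1$.) For $z>0$ put $P_r:=\sum_{k=1}^rd_kz^k$. Multiply the
inequality by $z^k$ and sum over $1\le k\le r+1$. The triples that occur have
$k_1,k_2\le r$, and none has the form $(i,0,0)$ or $(0,i,0)$. Therefore
\[
P_{r+1}\le R\bigl[P_r^2+(1+P_r)^2(e^{Gz}-1)\bigr].
\]
Let $\epsilon:=1/(2R)$, and choose $z>0$ with
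$(1+\epsilon)^2(e^{Gz}-1)\le\epsilon^2$. Then $P_r\le\epsilon$ implies
$P_{r+1}\le2R\epsilon^2=\epsilon$. Since $P_0=0$, every $P_r$ is at most~$\epsilon$.
\end{proof}

\subsection{The limiting distributions}

\begin{theorem}\label{thm:power}
Let $X_n$ be the additive functional on Catalan trees with toll $n^\alpha$,
where $\alpha>0$, and let $s=\alpha+\frac12$. There is a unique law, that of $Y$
say, with the moments given in \textup{(a)} or \textup{(b)} below. Its variance
$\sigma^2$ is positive, $\Var X_n\sim\sigma^2n^{2s}$, and
\[
\frac{X_n-\E X_n}{\sqrt{\Var X_n}}\tolaw\frac{Y-\E Y}{\sigma},
\]
with convergence of all moments.

\smallskip\noindent
\textup{(a)} If $\alpha\ne1/2$, then $\E Y^k=C_k\sqrt\pi/\Gamma(ks-\frac12)$ for
$k\ge1$, where $C_1=\Gamma(\alpha-\frac12)/\sqrt\pi$ and
\begin{equation}\label{eq:Ck}
C_k=\frac14\sum_{j=1}^{k-1}\binom kjC_jC_{k-j}
+kC_{k-1}\frac{\Gamma(ks-1)}{\Gamma((k-1)s-\frac12)}\qquad(k\ge2).
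\end{equation}
In particular, $\E Y=C_1\sqrt\pi/\Gamma(\alpha)$ and
$\sigma^2=C_2\sqrt\pi/\Gamma(2\alpha+\frac12)-C_1^2\pi/\Gamma(\alpha)^2$.

\smallskip\noindent
\textup{(b)} If $\alpha=1/2$, then $\E Y^k=m_k$, where $m_0=1$, $m_1=0$, and for
$k\ge2$
\begin{equation}\label{eq:half}
m_k=\frac{\Gamma(k-1)}{4\sqrt\pi\,\Gamma(k-\frac12)}
\biggl[\sums\binom{k}{k_1,k_2,k_3}\frac{m_{k_1}m_{k_2}}{\pi^{k_3/2}}
I_{k_1,k_2,k_3}+4\sqrt\pi\,km_{k-1}\biggr],
\end{equation}
with
\[
I_{k_1,k_2,k_3}:=\int_0^1x^{k_1-3/2}(1-x)^{k_2-3/2}
[x\log x+(1-x)\log(1-x)]^{k_3}\,dx .
\]
In this case $\sigma^2=\frac8\pi\log2-\frac\pi2$.
\end{theorem}

\begin{proof}
For either centering, Proposition~\ref{prop:moments}, Lemma~\ref{lem:radius},
and the method of moments show that $Z_N/N^s$ converges, in law and with all
moments, to the unique law with moments $m_k$. The limit $\sigma^2=m_2-m_1^2$
of $\Var S_N/N^{2s}$ does not depend on the centering. With $\theta=1$ we have
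$m_1=0$ and $g\not\equiv0$, so~\eqref{eq:mk} gives
\begin{equation}\label{eq:sigma}
\sigma^2=\frac{\Gamma(2s-1)}{\Gamma(2s-\frac12)}\int g^2\,d\nu>0 .
\end{equation}
We may therefore standardize $Z_N$. It remains to identify the constants.

(a) Take $\theta=0$. Then $g=0$, so only the terms with $k_3=0$ remain
in~\eqref{eq:mk}, and
\[
\int x^{js}(1-x)^{(k-j)s}\,\nu(dx)
=\frac{\Gamma(js-\frac12)\,\Gamma((k-j)s-\frac12)}{4\sqrt\pi\,\Gamma(ks-1)}.
\]
The substitution $m_k=C_k\sqrt\pi/\Gamma(ks-\frac12)$ turns~\eqref{eq:mk}
into~\eqref{eq:Ck}, and $m_1=\kappa(\alpha)$ gives $C_1$.

(b) Take $\theta=1$. Then~\eqref{eq:mk} is~\eqref{eq:half},
and~\eqref{eq:sigma} reads $\sigma^2=I_{0,0,2}/(2\pi^2)$. Let
$B(p,q)=\Gamma(p)\Gamma(q)/\Gamma(p+q)$. The formula
$\partial_p^2B(p,q)=\int_0^1x^{p-1}(1-x)^{q-1}\log^2x\,dx$ extends analytically
from $q>0$ to $q>-2$. Expanding the square in $I_{0,0,2}$, we get
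\begin{align*}
\tfrac12I_{0,0,2}
&=\partial_p^2B(\tfrac32,-\tfrac12)+\partial_p\partial_qB(\tfrac12,\tfrac12)\\
&=-\pi\bigl[(2-2\log2)^2+\tfrac{\pi^2}3-4\bigr]
+\pi\bigl[4\log^22-\tfrac{\pi^2}6\bigr]
=\pi\bigl[8\log2-\tfrac{\pi^2}2\bigr].
\end{align*}
Here we used the following values of $\psi=\Gamma'/\Gamma$:
$\psi(\frac12)-\psi(1)=-2\log2$, $\psi(\frac32)=\psi(\frac12)+2$,
$\psi'(1)=\pi^2/6$, and $\psi'(\frac32)=\pi^2/2-4$.
\end{proof}

\section{The shape functional}\label{sec:shape}

Now let $b_n=\log n$, and put
\[
C_0:=\sum_{n\ge1}b_n\frac{\beta_n}{4^n}=2\sum_{N\ge1}c_Nb_{N-1},\qquad
\sigma^2:=8(1-\log2).
\]

\subsection{The mean}

\begin{lemma}\label{lem:shapemean}
We have $a_N=C_0N-2\sqrt{\pi N}+o(N^{1/4})$.
\end{lemma}

\begin{proof}
We compare the toll with $\ell_N:=\sum_{i=0}^{N-1}(i-\frac12)^{-1}$. The
coefficient of $z^N$ in $(1-z)^{-q}$ is $q(q+1)\cdots(q+N-1)/N!$.
Differentiating at $q=-1/2$ gives $F_\ell(z)=\sqrt{1-z}\,\log(1-z)$. So
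by~\eqref{eq:solution},
\[
(\M\ell)_N=-\frac1{Nc_N}=-2\sqrt{\pi N}+O(N^{-1/2}).
\]
Also $(\M1)_N=2N-1$, and $b_{N-1}=\ell_N+\lambda+O(1/N)$ for some constant
$\lambda$. Apply Lemma~\ref{lem:transfer}(a) to the $O(1/N)$ remainder, with
$p=-1/4$ and $A=0$. This gives the claim with some constant in place of $C_0$.
The same lemma, applied to the whole toll with $p=1/4$ and $A=0$, shows that
$a_N/N\to C_0$.
\end{proof}

\subsection{The variance of one split}

For $1\le j<N$ let
\[
\Delta_N(j):=b_{N-1}+a_j+a_{N-j}-a_N .
\]
The recurrence for $a_N$ says that $\E\Delta_N(J)=0$. Put
$w_N:=\E\Delta_N(J)^2$ for $N\ge2$, and $w_1:=0$.

\begin{lemma}\label{lem:w}
We have $|\Delta_N(j)|\le K\sqrt N$ and $w_N\sim\sigma^2\sqrt{\pi N}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:shapemean}, uniformly in $j$,
\[
\Delta_N(j)=-2\sqrt{\pi N}\,\rho(j/N)+o(N^{1/4}),
\]
where
\[
\rho(x):=\sqrt x+\sqrt{1-x}-1=\frac{2\sqrt{x(1-x)}}{1+\sqrt x+\sqrt{1-x}} .
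\]
This gives the first claim. Since $\rho(x)^2\le x(1-x)$,
Lemma~\ref{lem:riemann}(b) and the triangle inequality in $L^2$ give
$w_N\sim4\pi\sqrt N\int\rho^2\,d\nu$. Finally, the substitution
$\sqrt x=2y/(1+y^2)$ yields
\[
4\sqrt\pi\int\rho^2\,d\nu=4\int_0^1\frac{1+y^2}{(1+y)^2}\,dy=8(1-\log2).\qedhere
\]
\end{proof}

\subsection{Asymptotic normality}

\begin{theorem}\label{thm:shape}
Let $X_n$ be the additive functional on Catalan trees with toll $\log n$. Then
$\Var X_n\sim\sigma^2n\log n$ with $\sigma^2=8(1-\log2)$, and
\[
\frac{X_n-C_0(n+1)}{\sqrt{n\log n}}\tolaw\mathcal N(0,\sigma^2),\qquad
\frac{X_n-\E X_n}{\sqrt{\Var X_n}}\tolaw\mathcal N(0,1).
\]
\end{theorem}

\begin{proof}
List the nodes of $T$ in preorder as $v_1,\dots,v_n$. Let $N_i$ be the weight of
$T_{v_i}$, and $J_i$ the weight of its left subtree. The values
$J_1,\dots,J_{i-1}$ determine the position of $v_i$ and the weight $N_i$, and
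they place no other constraint on $T_{v_i}$. Given these values, $T_{v_i}$ is
therefore uniform of weight $N_i$. So the variables $\xi_i:=\Delta_{N_i}(J_i)$
are martingale differences with conditional variances $w_{N_i}$. Because
$a_1=0$, their sum telescopes:
\[
\sum_{i=1}^n\xi_i=X_n-\E X_n .
\]
Let $V_n:=\sum_iw_{N_i}$. By Lemmas~\ref{lem:w} and~\ref{lem:transfer}(b),
\[
\Var X_n=\E V_n=(\M w)_{n+1}\sim\sigma^2n\log n .
\]

We compare $V_n$ with $H_n:=\sum_i\sqrt{N_i-1}$, the additive functional with
toll $n^{1/2}$. Since $r_N:=\bigl|w_N-\sigma^2\sqrt{\pi(N-1)}\bigr|=o(\sqrt N)$,
Lemma~\ref{lem:transfer}(b) gives
\[
\E\bigl|V_n-\sigma^2\sqrt\pi\,H_n\bigr|\le(\M r)_{n+1}=o(n\log n).
\]
By~\eqref{eq:mean} and Theorem~\ref{thm:power}, $\E H_n\sim\pi^{-1/2}n\log n$ and
$\Var H_n=O(n^2)$. Hence $V_n/(n\log n)\to\sigma^2$ in probability.

By Lemma~\ref{lem:w}, $|\xi_i|\le K\sqrt n=o(\sqrt{n\log n})$. The martingale
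central limit theorem thus gives
$(X_n-\E X_n)/\sqrt{n\log n}\tolaw\mathcal N(0,\sigma^2)$. Both assertions
follow, since $\E X_n=C_0(n+1)+O(\sqrt n)$ by Lemma~\ref{lem:shapemean}.
\end{proof}

\begin{remark}
All moments converge in Theorem~\ref{thm:shape} too. Burkholder's inequality
\cite[Theorem~21.1]{Burk} bounds $\E|\sum_i\xi_i|^{2k}$ by a constant depending
only on $k$ times $\E V_n^k+\E\max_i|\xi_i|^{2k}$. This is $O((n\log n)^k)$,
because $V_n\le KH_n$ and Proposition~\ref{prop:moments} gives
$\E H_n^k=O((n\log n)^k)$. So every power of the normalized variable is
uniformly integrable.
\end{remark}

\section{Other toll sequences}\label{sec:other}

The proofs use no analytic property of the toll. In Section~\ref{sec:power} it
enters only through~\eqref{eq:mean} and the relation $b_n\sim n^\alpha$. Thus
Theorem~\ref{thm:power}(a) holds for every toll with $b_n\sim n^\alpha$ and
$\alpha\ne1/2$, and Theorem~\ref{thm:power}(b) holds whenever
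$b_n=\sqrt n+O(1)$. A similar universality for Dyck paths, under a power-saving
error term, appears in~\cite{CES}. Likewise, the proof of
Theorem~\ref{thm:shape} applies whenever $b_n=\log n+\lambda+o(n^{-1/4})$ for a
constant $\lambda$, with $C_0=\sum_{n\ge1}b_n\beta_n4^{-n}$.

\end{document}
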